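\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Leb}{\mathcal{L}}
\newcommand{\A}{\mathsf{a}}
\newcommand{\B}{\mathsf{b}}
\newcommand{\ov}{\overline}
\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator{\sgn}{sgn}
\numberwithin{equation}{section}

\begin{document}

\title{\bfseries Global existence of entropy solutions with delta shocks for the nonautonomous generalized Chaplygin gas}
\author{Claude}
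\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove global existence of entropy solutions of the one-dimensional Euler equations for a class of genuinely nonlinear pressure laws that are bounded above, so that mass may concentrate. The class contains the generalized Chaplygin gas $p=-\rho^{-\gamma}$ for every $0<\gamma<1$, and time-dependent transport and damping coefficients are allowed. The initial velocity is any bounded function, and the initial density is any Radon measure with locally finite energy and infinite mass on both half-lines. No smallness, bounded variation, or growth condition at infinity is assumed. Concentration is treated as a unilateral constraint in mass coordinates, and the proof uses compensated compactness with neither an upper nor a lower bound on the density. Its main tools are two invariant cones of entropy pairs and an estimate of the entropy production by the $L^2$ amplitude of the Hessian at infinite specific volume.
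\end{abstract}

\section{Introduction}

Solutions of hyperbolic systems of conservation laws are usually sought among functions \cite{Dafermos}. This setting is too narrow for a gas whose pressure remains bounded as the density grows. Such a pressure cannot stop two sufficiently fast streams, and the colliding mass accumulates at a moving point, called a \emph{delta shock}. The density must then be regarded as a Radon measure, and a theory of the Cauchy problem has to accommodate the formation of concentrations and their interaction with all other waves.

We consider the system
\begin{equation}\label{NA}
\begin{cases}
\partial_t\rho+\alpha(t)\,\partial_x(\rho u)=0,\\[1mm]
\partial_t(\rho u)+\alpha(t)\,\partial_x\big(\rho u^2+p(\rho)\big)=-\sigma(t)\rho u,\\[1mm]
(\rho,u)|_{t=0}=(\rho_0,u_0),
\end{cases}
\end{equation}
on $\R\times[0,\infty)$, with continuous coefficients $\alpha>0$ and $\sigma\ge0$. The pressure is evaluated at the density $\rho^a$ of the absolutely continuous part of $\rho$. The model case is the generalized Chaplygin gas
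\begin{equation}\label{GC}
p(\rho)=-\rho^{-\gamma},\qquad 0<\gamma<1,
\end{equation}
which is used in cosmology as a unified description of dark matter and dark energy \cite{BBS}.

For $p\equiv0$ the Cauchy problem is well understood. Global solutions were constructed by E, Rykov, and Sinai \cite{ERS} and by Brenier and Grenier \cite{BG}. Huang and Wang \cite{HW} treated Radon measure data and identified the conditions for uniqueness, see also Hynd and Kim \cite{HK}. De~la~cruz, Mondal, and Neves \cite{DMN} gave a new proof of uniqueness and extended the theory to the coefficients of \eqref{NA}. Their paper is the starting point of the present one. These results rest on the free motion of the particles between collisions, which leads to variational formulas for the solution.

Much less is known in the presence of a pressure. For the Chaplygin gas, $\gamma=1$, the system is linearly degenerate. Brenier \cite{Brenier} solved its Riemann problem with concentration, and Kong and Wei \cite{KW} constructed delta shocks after the breakdown of smooth solutions. For $0<\gamma<1$ both fields are genuinely nonlinear, so that ordinary shocks and rarefactions coexist with delta shocks. The Riemann problem for this gas and its variants has been studied extensively, see for instance Wang \cite{Wang}, Nedeljkov and Ru\v zi\v ci\'c \cite{NR}, Guo, Li, and Yin \cite{GLY}, and Allen et al.\ \cite{Allen}. To our knowledge, no global existence theorem for general data that allows concentration has been available, even for $\alpha\equiv1$ and $\sigma\equiv0$. The large-data result of Sever \cite{Sever} concerns the singular shocks of the Keyfitz--Kranzer system, which are not distributional solutions.

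The classical large-data theories do not apply to \eqref{GC}. For polytropic gases \cite{DiPernaGas,LPS}, invariant regions bound the density and the velocity. Here the invariant regions contain both $\rho=0$ and $\rho=\infty$, and the velocity and the sound speed are unbounded on them. The $L^p$ theory of elasticity of Lin \cite{Lin} and Shearer \cite{Shearer} requires a Lagrangian wave speed bounded away from zero, and it has no constraint on the strain. For \eqref{GC} this speed tends to zero at vacuum and to infinity at a concentration, where the specific volume reaches the constraint $v\ge0$.

To state the result, normalize $\sup p=0$, put $p(0):=-\infty$, and let
$$
s(v):=-p(1/v),\qquad c(v):=\int_0^v\sqrt{s'(v')}\,dv'.
$$
The specific volume of a measure $\rho$ with $\rho^a>0$ almost everywhere is the Radon--Nikodym derivative $v=d\Leb/d\rho$, where $\Leb$ is the Lebesgue measure. It equals $1/\rho^a$ on the absolutely continuous part and $0$ on the singular part.

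\begin{theorem}[Main theorem]\label{main}
Let $\alpha,\sigma\in C([0,\infty))$ with $\alpha>0$ and $\sigma\ge0$. Let $p$ be given by \eqref{GC} or, more generally, satisfy Assumption~\ref{pressure}. Let $\rho_0$ be a nonnegative Radon measure on $\R$ with infinite mass on both half-lines and with $p(\rho_0^a)\in L^1_\loc(\R)$. Let $u_0\in L^\infty(d\rho_0)$ and $M:=\|u_0\|_{L^\infty(d\rho_0)}$. Then \eqref{NA} has a global entropy solution in the sense of Definition~\ref{entropy-solution}, with the following properties.
\begin{enumerate}[label=(\roman*)]
\item For almost every $t$, $|u|\le M+c(v)$ holds $\rho_t$-almost everywhere. In particular, $|u|\le M$ on the singular part of the density.
\item There is a continuous function $X(y,t)$, nondecreasing in $y$, such that $\rho_t=X(\cdot,t)_\#\Leb$ for every $t\ge0$, $\partial_tX=u(X,t)$, and $\partial_yX=v(X,t)$.
\item The energy condition $u(\cdot,t)^2\rho_t\stackrel{*}{\rightharpoonup}u_0^2\rho_0$ holds as $t\to0^+$ outside a null set of times.
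\item The local energy inequality holds on every open subset of $\R\times[0,\infty)$ on which $\rho^a$ is bounded away from zero, whether or not this set contains concentrations.
\end{enumerate}
\end{theorem}

The condition $p(\rho_0^a)\in L^1_\loc$ says exactly that the initial energy is locally finite. The singular part of $\rho_0$ is unrestricted, and every Radon measure $\rho_0\ge\delta\Leb$ with $\delta>0$ is admitted. The theorem does not assert uniqueness, or that colliding concentrations stick together. Already for $p\equiv0$, entropy inequalities imply neither property \cite{Bouchut}.

We work in mass coordinates and penalize negative specific volume, as is customary in contact mechanics. The approximate pressure then contains a reaction force which is bounded only in $L^1$. The passage to the limit follows the method of Tartar \cite{Tartar}, Murat \cite{Murat}, and DiPerna \cite{DiPerna}, and it requires three further results.

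The first is a bound for the entropy production, Proposition~\ref{production}. The entropies that we need have Hessians which the Hessian of the energy does not control near vacuum. We show that convexity of an entropy propagates from large to small specific volume. Each of our entropies is therefore a difference of two convex ones, and its production is bounded by an $L^2$ norm of its Hessian at large specific volume.

The second is the reduction of the Young measure, Theorem~\ref{dirac}. We use entropies supported in half-planes of the Riemann invariants, an idea due to Serre \cite{Serre} and employed in $L^p$ by Shearer \cite{Shearer}. We choose the two families in complementary invariant cones, so that their determinant has a sign on the whole unbounded state space, including $v=0$. The entropies of one family vanish at $v=0$ and hence do not see the reaction force. A div--curl lemma allows the flux of the other family to concentrate.

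The third is the convergence of the momentum flux, Proposition~\ref{flux}. This flux has the same size as the energy, and we have no higher integrability. We exclude a defect by approximating the conservation law for the volume by entropy pairs of slower growth whose production tends to zero.

The plan of the paper is the following. Section~\ref{preliminaries} contains the hypotheses and the invariant cones, and Section~\ref{solutions} defines weak and entropy solutions. The penalized laws and their entropies are introduced in Section~\ref{penalized}, and the approximate solutions are estimated in Section~\ref{lagrangian}. Section~\ref{convergence} proves their convergence, Section~\ref{existence} completes the proof of Theorem~\ref{main}, and Section~\ref{examples} gives examples.

\section{Preliminaries}\label{preliminaries}

In the mass coordinate $y$, and with $\alpha\equiv1$, smooth solutions of \eqref{NA} satisfy
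\begin{equation}\label{L}
\partial_tv-\partial_yu=0,\qquad \partial_tu-\partial_ys(v)=-\sigma u .
\end{equation}
Our hypotheses are most easily expressed through the function $s$.

\begin{assumption}\label{pressure}
The pressure $p\in C^3((0,\infty))$ is bounded above and normalized by $\sup p=0$. The function $s(v)=-p(1/v)$ satisfies the following conditions.
\begin{enumerate}[label=(H\arabic*)]
\item\label{H1} $s'>0>s''$ on $(0,\infty)$.
\item\label{H2} There are $\beta\in(0,1)$, $v_*\ge1$, and $C>0$ such that $v|s''|\le(1-\beta)s'$ and $v^2|s'''|\le Cs'$ for $v\ge v_*$.
\end{enumerate}
\end{assumption}

Condition \ref{H1} means $p'>0$ and $\rho p''+2p'>0$, that is, strict hyperbolicity and genuine nonlinearity. Condition \ref{H2} concerns only small densities. For \eqref{GC} we have $s=v^\gamma$ and $\beta=\gamma$. We set $s(0):=0$ and
\begin{equation}\label{notation}
\begin{gathered}
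\kappa:=\sqrt{s'},\qquad c:=\int_0^v\kappa,\qquad I:=\int_0^vs,\qquad e:=\frac{u^2}2+I,\\
w:=u+c,\qquad z:=u-c,\qquad r:=-\frac1{2\kappa}\frac{d\kappa}{dc}.
\end{gathered}
\end{equation}
The function $c$ is finite because $c^2\le vs$, and we often use it as a variable in place of $v$. The functions $w$ and $z$ are the Riemann invariants, and $e$ is the specific energy. By \ref{H1}, $r>0$ and $I\le vs\le2I$. We write $f\simeq g$ if $C^{-1}g\le f\le Cg$.

\begin{lemma}\label{growth}
For $v\ge v_*$,
$$
c\simeq v\kappa,\quad s\simeq c\kappa,\quad I\simeq c^2,\quad \kappa^{-1}\le Cc^{1-\beta},\quad v\le Cc^{2-\beta},\quad r\le \frac Cc,\quad \Big|\frac{dr}{dc}\Big|\le\frac C{c^2}.
$$
\end{lemma}

\begin{proof}
Since $\kappa$ is nonincreasing, $c\ge v\kappa$ and $s\ge v\kappa^2$. By \ref{H2}, $v^{1-\beta}\kappa^2$ is nondecreasing on $[v_*,\infty)$. Integration gives $c\le c(v_*)+2v\kappa$ and $s\le s(v_*)+v\kappa^2/\beta$, and the constants can be absorbed because $v\kappa$ and $v\kappa^2$ are nondecreasing. This proves the first three relations. Moreover, $s\ge C^{-1}v^\beta\ge C^{-1}c^\beta$, which gives the next two. The last two follow from $r=-s''/(4\kappa^3)$ and \ref{H2}.
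\end{proof}

\subsection{Entropy pairs and invariant cones}

In this subsection $\kappa$ may be any positive, nonincreasing, locally Lipschitz function on an open interval, so that $r$ is nonnegative and locally bounded. An \emph{entropy pair} is a continuous distributional solution $(\eta,q)$ of
\begin{equation}\label{pair}
q_v=-\kappa^2\eta_u,\qquad q_u=-\eta_v .
\end{equation}
Examples are $(e,-us)$ and the \emph{affine pairs}, which are the linear combinations of $(1,0)$, $(0,1)$, $(v,-u)$, and $(u,-s)$. Put
$$
\A:=\kappa^{1/2}\eta-\kappa^{-1/2}q,\qquad \B:=\kappa^{1/2}\eta+\kappa^{-1/2}q .
$$
Then \eqref{pair} is equivalent to
\begin{equation}\label{ab}
(\partial_c-\partial_u)\A=-r\B,\qquad(\partial_c+\partial_u)\B=-r\A .
\end{equation}
The first derivative is taken along the lines $w=\mathrm{const}$ and the second along $z=\mathrm{const}$. By Picard iteration along these lines, continuous data on a level $v=\bar v$ determine a unique pair, with the usual domain of dependence, and the solution operator commutes with $\partial_u$. Data of class $C^2$ give $\eta\in C^2$ and $q\in C^1$, and we then speak of a $C^2$ pair. For two pairs,
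\begin{equation}\label{det}
\eta_1q_2-\eta_2q_1=\tfrac12(\A_1\B_2-\A_2\B_1).
\end{equation}

We call a pair \emph{timelike} at a point if $\A,\B\ge0$, that is, $|q|\le\kappa\eta$. We call it \emph{spacelike} if $\A\ge0\ge\B$, that is, $\kappa|\eta|\le-q$. For a $C^2$ pair, $\eta_{vv}=\kappa^2\eta_{uu}$ and $\eta_{vu}=-q_{uu}$. Hence
\begin{equation}\label{convex}
\eta\text{ is convex if and only if }(\eta_{uu},q_{uu})\text{ is timelike everywhere.}
\end{equation}

\begin{lemma}[Invariant cones]\label{cones}
Let $J$ be the segment $\{c=\bar c,\ |u-\bar u|\le h\}$, and let $J^-$ and $J^+$ be the parts of $\{|u-\bar u|+|c-\bar c|\le h\}$ on which $c\le\bar c$ and $c\ge\bar c$, respectively.
\begin{enumerate}[label=(\roman*)]
\item A pair that is timelike on $J$ is timelike on $J^-$. For every pair, $|\eta|+|q|/\kappa$ is bounded on $J^-$ by its maximum on $J$.
\item A pair that is spacelike on $J$ is spacelike on $J^+$. For every pair, $|q|+\kappa|\eta|$ is bounded on $J^+$ by its maximum on $J$.
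\end{enumerate}
\end{lemma}

\begin{proof}
When \eqref{ab} is integrated in the direction of decreasing $c$, the integral equations for $(\A,\B)$ have the nonnegative kernel $r$. The same holds for $(\A,-\B)$ in the direction of increasing $c$. Hence the Picard iterates keep their signs. The bounds follow by applying this to $(C,0)\pm(\eta,q)$ and to $(0,-C)\pm(\eta,q)$, where $C$ is the respective maximum.
\end{proof}

\section{Weak and entropy solutions}\label{solutions}

Let $(\eta,q)$ be a $C^2$ pair on $(0,\infty)\times\R$. By Lemma~\ref{cones}(i), the functions $\partial_u^j\eta$ and $\partial_u^jq/\kappa$, $j\le2$, are bounded for $v\le1$ and bounded $u$. Since $\eta_c=-q_u/\kappa$ and $q_v=-s'\eta_u$, the functions $\eta$, $\eta_u$, and $q$ extend continuously to $v=0$. They can therefore be evaluated on concentrations.

The associated Eulerian entropy and flux are the measures $\eta\rho$ and $(u\eta+vq)\rho$. Convexity of $\eta$ in $(v,u)$ is equivalent to convexity of $\rho\eta$ in $(\rho,\rho u)$. With $v_0:=d\Leb/d\rho_0$ and $\varphi\in C^1_c(\R\times[0,\infty))$, put
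\begin{multline*}
\mathcal R[\eta,q;\varphi]:=\int_0^\infty\!\!\int_\R\big(\eta\,\partial_t\varphi+\alpha\,(u\eta+vq)\,\partial_x\varphi-\sigma u\eta_u\,\varphi\big)\,d\rho_t\,dt\\
+\int_\R\eta(v_0,u_0)\,\varphi(\cdot,0)\,d\rho_0 .
\end{multline*}

\begin{definition}[Weak solution]
A weak solution of \eqref{NA} consists of a weak-$*$ continuous family $(\rho_t)_{t\ge0}$ of nonnegative Radon measures and of Borel functions $u$ and $v\ge0$ with the following properties.
\begin{enumerate}[label=(\alph*)]
\item $v(\cdot,t)\rho_t=\Leb$ for almost every $t$.
\item For every compact $K$, the function $t\mapsto\int_Ke(v,u)\,d\rho_t$ belongs to $L^\infty_\loc([0,\infty))$.
\item $\mathcal R[1,0;\varphi]=\mathcal R[u,-s;\varphi]=0$ for every $\varphi\in C^1_c(\R\times[0,\infty))$.
\end{enumerate}
\end{definition}

By (a), $(u^2-vs)\rho_t=u^2\rho_t+p(\rho_t^a)\Leb$. Thus (c) is the distributional form of \eqref{NA}, with no defect measure. By (a) and (c), $\mathcal R$ vanishes on all affine pairs.

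The flux $u\eta+vq$ is controlled by the energy only if the pair grows slowly near vacuum. We write
$$
[\eta,q]:=|\eta|+|\eta_u|+\frac{|q|+|q_u|}{\kappa},
$$
and we call a pair \emph{sublinear} if $\sup_{|u|\le L+c(v)}[\eta,q]=o(c(v))$ as $v\to\infty$, for every $L$.

\begin{definition}[Entropy solution]\label{entropy-solution}
A weak solution is an entropy solution if $\mathcal R[\eta,q;\varphi]\ge0$ for every sublinear $C^2$ pair with $\eta$ convex and every nonnegative $\varphi\in C^1_c(\R\times[0,\infty))$.
\end{definition}

The local energy inequality is $\mathcal R[e,-us;\varphi]\ge0$. We show in Proposition~\ref{energy-inequality} that the sublinear pairs are numerous enough to imply it away from vacuum.

\section{Penalized pressure laws}\label{penalized}

We replace the constraint $v\ge0$ by a stiff law on $v<0$, and we make the law linear for very large $v$. For an integer $n>v_*$, put $K_n:=\kappa(1/n)+n^{1/4}$. Let $\kappa_n$ be the continuous function on $\R$ that equals $K_n$ on $(-\infty,0]$, is affine on $[0,1/n]$, equals $\kappa$ on $[1/n,n]$, and is constant on $[n,\infty)$. Put $s_n:=\int_0^v\kappa_n^2$, and define $c_n,I_n,e_n,w_n,z_n,r_n$ by \eqref{notation}. Since $\kappa(1/n)^2/n\le s(1/n)$, we have $K_n^2/n\to0$, and therefore
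\begin{equation}\label{laws}
\sup_{[0,n]}\big(|s_n-s|+|c_n-c|\big)\longrightarrow0 .
\end{equation}
For $v<0$,
\begin{equation}\label{negative}
c_n=K_nv,\qquad s_n=K_nc_n,\qquad vs_n=2I_n=c_n^2 .
\end{equation}
Moreover, $r_n=0$ outside $[0,n]$. The function $\kappa_n$ is nonincreasing, and $v^{1-\beta}\kappa_n^2$ is nondecreasing on $[v_*,\infty)$. Hence Lemma~\ref{growth} holds for these laws with constants independent of $n$, the derivative of $r_n$ being taken for $v\ne n$. In particular, $1+e_n\simeq1+u^2+c_n^2$ on $\R^2$.

In this section and the next, $\kappa,s,c,I,e,w,z,r$ and all pairs refer to the $n$-th law, and constants do not depend on $n$. For a pair with compact support in $u$ on each level, we define
$$
\|(\eta,q)\|_n^2:=\int_\R\big(\A^2+\B^2\big)\big|_{v=n}\,du .
$$
A hat denotes the Fourier transform in $u$.

\begin{lemma}\label{fourier}
For such a pair, put $Y(v,\xi):=|\hat\A|^2+|\hat\B|^2=2\kappa|\hat\eta|^2+2|\hat q|^2/\kappa$ and $G(v,\xi):=(1+|c|+|\xi|^{-1})^{1-\beta}$. Then, for all $v\in\R$ and $\xi\ne0$,
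$$
Y(v,\xi)\le C\kappa(v)G(v,\xi)\,Y(n,\xi),\qquad Y(n,\xi)\le C\kappa(v)G(v,\xi)\,Y(v,\xi).
$$
\end{lemma}

\begin{proof}
Fix $\xi$, regard all functions as functions of $c$, and put $Z:=\hat\A\ov{\hat\B}$. By \eqref{ab},
$$
Y'=-4r\operatorname{Re}Z,\qquad Z'=2i\xi Z-rY .
$$
Since $|Z|\le Y/2$ and $2r=-\kappa'/\kappa$, the function $\kappa Y$ is nonincreasing and $Y/\kappa$ is nondecreasing.

Let $c_\xi:=\max\{c(v_*),C_1/|\xi|\}$, where $C_1$ is so large that $r\le|\xi|/2$ for $c\ge c_\xi$. For $c_\xi\le c<c(n)$, the function $\tilde Y:=Y+2r\xi^{-1}\operatorname{Im}Z$ satisfies $Y/2\le\tilde Y\le3Y/2$ and
$$
|\tilde Y'|=2|r'\xi^{-1}\operatorname{Im}Z|\le\frac{C}{|\xi|c^2}\,\tilde Y .
$$
The integral of the last coefficient over $[c_\xi,\infty)$ is bounded, and $Y$ is constant for $c\ge c(n)$. Hence $Y\simeq Y|_{v=n}$ on $[c_\xi,\infty)$. For arbitrary $c$, put $\tilde c:=\max\{c,c_\xi\}$. By the two monotonicity properties, both $Y(c)/Y(\tilde c)$ and its inverse are at most $\kappa(c)/\kappa(\tilde c)$, unless $Y\equiv0$. Finally, $1/\kappa(\tilde c)\le CG$ by Lemma~\ref{growth}.
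\end{proof}

We use two families of pairs, which we call east and west pairs, following \cite{Serre}. For $\psi$ with $\psi'\in C_c^\infty(\R)$, let $E_n[\psi]$ be the pair with
$$
\eta=0,\qquad q=-\psi(u)\qquad\text{on }v=0 .
$$
For $\phi\in C^\infty(\R)$ vanishing near $+\infty$, let $W_n[\phi]$ be the pair with
$$
\A=\phi(w),\qquad\B=0\qquad\text{on }v=n .
$$
Their derivatives in $u$ are $E_n[\psi']$ and $W_n[\phi']$.

\begin{lemma}\label{families}
\begin{enumerate}[label=(\roman*)]
\item The value of $E_n[\psi]$ at a point depends only on the restriction of $\psi$ to $[u-|c|,u+|c|]$. If $\psi\ge0$, the pair is spacelike. For every $\psi$,
$$
|q|+\kappa|\eta|\le\|\psi\|_\infty,\qquad|\eta|\le|v|\,\|\psi'\|_\infty,\qquad|q+\psi(u)|\le|c|\,\|\psi'\|_\infty,
$$
and
\begin{equation}\label{east-norm}
\|E_n[\psi'']\|_n^2\le C\int_\R|\widehat{\psi''}|^2\big(1+|\xi|^{-1}\big)^{1-\beta}\,d\xi .
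\end{equation}
\item The value of $W_n[\phi]$ at a point depends only on the restriction of $\phi$ to $[w,\infty)$. If $\phi\ge0$, the pair is timelike and $\A\ge\phi(w)$. If $\phi\in C_c^\infty(\R)$, then $\|W_n[\phi]\|_n=\|\phi\|_{L^2}$ and
\begin{equation}\label{west-bound}
|\eta|+\frac{|q|}\kappa\le C\int_\R|\hat\phi|\,\big(1+|c|+|\xi|^{-1}\big)^{1/2}\,d\xi .
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
For $v\le0$ and for $v\ge n$, $\A$ is a function of $w$ and $\B$ is a function of $z$. Together with Lemma~\ref{cones}, this gives the statements on dependence and signs and the first bound in (i). Applied to $\psi'$, that bound controls $\eta_v=-q_u$ and $q_c=-\kappa\eta_u$, which gives the next two bounds. For $\phi\ge0$, \eqref{ab} shows that $\A$ is nonincreasing in $c$ along $w=\mathrm{const}$, so $\A\ge\phi(w)$. Estimate \eqref{east-norm} is the second inequality of Lemma~\ref{fourier} at $v=0$. Estimate \eqref{west-bound} follows from the first inequality by Fourier inversion.
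\end{proof}

\section{Lagrangian approximation}\label{lagrangian}

The $C^1$ change of time $t\mapsto\int_0^t\alpha$ preserves the definitions of Section~\ref{solutions} and replaces $(\alpha,\sigma)$ by $(1,\sigma/\alpha)$. From now on we therefore take $\alpha\equiv1$ and work on an interval $[0,T_*)$ with $T_*\le\infty$. Constants may depend on the data and on fixed numbers $T<T_*$ and $L>0$.

Let $X_0:\R\to\R$ be a nondecreasing map with $(X_0)_\#\Leb=\rho_0$, that is, a generalized inverse of a primitive of $\rho_0$. It is defined on all of $\R$ because both half-lines have infinite mass, and $X_0(\pm\infty)=\pm\infty$. Put $V_0:=v_0\circ X_0$ and $U_0:=u_0\circ X_0$. Then $(X_0)_\#(V_0\Leb)=\Leb$, so $\int_y^{y'}V_0$ lies between the lengths of the open and the closed interval with endpoints $X_0(y)$ and $X_0(y')$. Thus $X_0$ is locally absolutely continuous with $X_0'=V_0$. Since $I\le vs$ and $v_0s(v_0)\rho_0=|p(\rho_0^a)|\Leb$ for the original law, the initial energy is locally integrable in $y$. We put
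$$
V_0^n:=\min\{V_0,n\},\qquad X_0^n(y):=X_0(0)+\int_0^yV_0^n .
$$
Then $X_0^n\to X_0$ locally uniformly. By \eqref{laws} and dominated convergence, the initial energies converge in $L^1_\loc$.

\subsection{Approximate solutions}

It is convenient to use measure-valued solutions of the $n$-th system. A bar denotes the average with respect to the following Young measure.

\begin{proposition}\label{approximate}
Let $M_n:=M+2c(n)$ and $\Sigma_n:=\{-M\le w\le M_n,\ -M_n\le z\le M\}$. There is a measurable family of probability measures $\nu^n_{y,t}$ on the compact set $\Sigma_n$ with the following properties.
\begin{enumerate}[label=(\roman*)]
\item For every $C^2$ pair with $\eta$ convex and every Lipschitz function $\zeta\ge0$ with compact support in $\R\times[0,T_*)$,
\begin{equation}\label{mv}
\iint\big(\ov\eta\,\partial_t\zeta+\ov q\,\partial_y\zeta-\sigma\,\ov{u\eta_u}\,\zeta\big)\,dy\,dt+\int\eta(V_0^n,U_0)\,\zeta(\cdot,0)\,dy\ge0 .
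\end{equation}
For affine pairs, equality holds for $\zeta$ of any sign.
\item For any two $C^2$ pairs, almost everywhere,
\begin{equation}\label{tartar}
\ov{\eta_1q_2-\eta_2q_1}=\ov{\eta_1}\;\ov{q_2}-\ov{\eta_2}\;\ov{q_1}.
\end{equation}
\end{enumerate}
\end{proposition}

\begin{proof}
Add $\varepsilon\partial_y^2v$ and $\varepsilon\partial_y^2u$ to the right-hand sides of \eqref{L}, and mollify the data $(V_0^n,U_0)$, which take values in $[0,n]\times[-M,M]$. Since $s$ and $s'$ are globally Lipschitz, this semilinear parabolic problem has a classical solution that is bounded on each strip $t\le T$. The functions $w_1:=w$ and $w_2:=-z$ satisfy, almost everywhere,
$$
\partial_tw_i+(-1)^i\kappa\,\partial_yw_i-\varepsilon\partial_y^2w_i+\frac\sigma2(w_i-w_{3-i})=-\varepsilon\kappa'(v)(\partial_yv)^2\ge0 .
$$
This system is cooperative, and the maximum principle gives $w_i\ge-M$. Where $w_i>M_n$, we have $2c=w_1+w_2>2c(n)$, so the right-hand side vanishes. Hence the functions $(w_i-M_n)^+$ form a subsolution of the homogeneous system with zero data, and $w_i\le M_n$.

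The viscous solutions thus take values in $\Sigma_n$. Let $\nu^n$ be their Young measure along a sequence $\varepsilon\to0$. The viscous entropy identity gives (i). The strictly convex entropy $e$ bounds $\sqrt\varepsilon\,\partial_y(v,u)$ in $L^2_\loc$. Murat's lemma and the div--curl lemma then give (ii) in the standard way \cite{Tartar,Murat,DiPerna}, the damping term being bounded.
\end{proof}

The function $X^n(y,t):=X_0^n(y)+\int_0^t\ov u\,dt'$ is Lipschitz, with $\partial_tX^n=\ov u$ and $\partial_yX^n=\ov v$. On $\Sigma_n$, the concavity of $c$ gives $|u|\le M+c\le M'+\kappa(1)v$, with $M'$ independent of $n$. Hence $|\partial_tX^n|\le M'+\kappa(1)\partial_yX^n$, and integration along lines yields
\begin{equation}\label{position}
X_0^n\big(y-\kappa(1)t\big)-M't\le X^n(y,t)\le X_0^n\big(y+\kappa(1)t\big)+M't .
\end{equation}
In particular, for $\varphi\in C^1_c(\R\times[0,T_*))$ and large $n$, the functions $\varphi(X^n,t)$ are supported in a fixed compact set. We use them in \eqref{mv}. By \eqref{tartar} with the pair $(v,-u)$, we have $\ov u\,\ov\eta+\ov v\,\ov q=\ov{u\eta+vq}$. Therefore
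\begin{equation}\label{eulerian}
\iint\big(\ov\eta\,\partial_t\varphi+\ov{u\eta+vq}\;\partial_x\varphi-\sigma\,\ov{u\eta_u}\,\varphi\big)\,dy\,dt+\int\eta(V_0^n,U_0)\,\varphi(X_0^n,0)\,dy\ge0
\end{equation}
for $\eta$ convex and $\varphi\ge0$, where $\varphi$ and its derivatives are evaluated at $(X^n,t)$. For affine pairs, equality holds for every $\varphi$.

\subsection{Energy and reaction force}

The negative part $s^-$ of $s$ is the reaction force of the constraint. It transmits energy through a concentration at the unbounded speed $K_n$. We localize the energy estimate by adding a multiple of the momentum, which gives this flux a favorable sign.

\begin{proposition}\label{energy}
For all $T<T_*$ and $L>0$,
$$
\operatorname*{ess\,sup}_{t<T}\int_{-L}^L\ov e\,dy+\int_0^T\!\!\int_{-L}^L\ov{s^-}\,dy\,dt\le C .
$$
\end{proposition}

\begin{proof}
Let $\chi$ be smooth and nondecreasing with $\chi(x)=\sgn x$ for $|x|\ge1$. By \eqref{position}, there is $y_0$ such that $\pm X^n\ge1$ for $\pm y\ge y_0$, $t\le T$, and large $n$. Put $N:=M+1$ and
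$$
F:=N^2+1+\ov e+N\chi(X^n)\,\ov u\ge1+\tfrac12\ov e .
$$
Let $\omega(y,t)\ge0$ be Lipschitz and compactly supported in $y$, with $\partial_y\omega=0$ for $|y|<y_0$ and $y\,\partial_y\omega\le0$. Then $\partial_y\omega=-\chi(X^n)|\partial_y\omega|$. We test the inequality for $(e,-us)$ with $\omega$ and the identity for $(u,-s)$ with $N\chi(X^n)\omega$.

The derivative of $\chi(X^n)$ produces the term $N\omega\chi'(X^n)\,\ov{u^2-vs}$, by \eqref{tartar}. This term and the damping terms are at most $C\omega F$. The terms containing $\partial_y\omega$ add up to $|\partial_y\omega|\,\ov{(\chi(X^n)u+N)s}$. On $\Sigma_n\cap\{v<0\}$ we have $|u|\le M$, so $(\chi u+N)s\le-s^-$. For $v\ge0$ we have $(\chi u+N)s\le C(1+e)$. Hence there is a constant $\lambda$ such that, for almost every $t<T$,
\begin{equation}\label{weighted}
\Big[\int\omega F\,dy\Big]_0^t+\int_0^t\!\!\int|\partial_y\omega|\,\ov{s^-}\le\int_0^t\!\!\int\big(\partial_t\omega+\lambda|\partial_y\omega|+C\omega\big)F .
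\end{equation}
For $L\ge y_0$, take $\omega:=\min\{1,(L+1+\lambda(T-t)-|y|)^+\}$. Then $\partial_t\omega+\lambda|\partial_y\omega|=0$, and Gronwall's lemma bounds both $\int\omega F\,dy$ and $\iint|\partial_y\omega|\,\ov{s^-}$. This proves the energy bound.

For $L\ge y_0+\lambda T$, finitely many of the resulting slanted strips cover $[L,L+1]\times[0,T]$, so $\ov{s^-}$ is bounded in $L^1$ there. Finally, test the identity for $(u,-s)$ with the compactly supported function of $y$ whose derivative is $\mathbf 1_{(-L,L)}-2L\,\mathbf 1_{(L,L+1)}$. Since $|u|+s^+\le C(1+e)$, this bounds the integral of $\ov{s^-}$ over $(-L,L)\times(0,T)$.
\end{proof}

\subsection{Entropy production}

For a $C^2$ pair put $\mathcal D[\eta,q]:=-\partial_t\ov\eta-\partial_y\ov q-\sigma\,\ov{u\eta_u}$. This distribution is linear in the pair, vanishes for affine pairs, and is a nonnegative measure when $\eta$ is convex.

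\begin{proposition}\label{production}
Let $(\eta,q)$ be a $C^2$ pair such that $(\eta_{uu},q_{uu})$ has compact support in $u$ on each level. Then $\mathcal D[\eta,q]$ is a measure, and
$$
|\mathcal D[\eta,q]|\big((-L,L)\times(0,T)\big)\le C\,\|(\eta_{uu},q_{uu})\|_n .
$$
\end{proposition}

\begin{proof}
Denote the norm on the right by $\Theta$.

\medskip\noindent\textit{Step 1. Reduction to convex entropies.}
Let $(\eta^*,q^*)$ be a $C^2$ pair with $\A^*_{uu}=|\A_{uu}|$ and $\B^*_{uu}=|\B_{uu}|$ on $v=n$. The second $u$-derivatives of $(\eta^*,q^*)$ and of $(\eta^*-\eta,q^*-q)$ are timelike on this level, and their norms are at most $2\Theta$. They are timelike below it by Lemma~\ref{cones}(i), and above it because $r=0$ there. By \eqref{convex}, $\eta^*$ and $\eta^*-\eta$ are convex. We may therefore assume that $\eta$ is convex. After subtracting an affine pair, we may also assume that $\eta$, $\eta_u$, $q$, and $q_u$ vanish at $(v_*,0)$.

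\medskip\noindent\textit{Step 2. Bounds for $v\ge v_*$.}
Put $c_*:=c(v_*)$ and $J_v:=\{u:|u|\le M+c(v)\}$. Since $\eta_{uu}\ge0$, Plancherel's theorem and Lemma~\ref{fourier} give
\begin{equation}\label{section}
\int_{J_v}\eta_{uu}\,du\le C\int_\R\eta_{uu}\exp\Big(-\frac{u^2}{c^2}\Big)du
\le C\Theta\Big(\int_\R c^2\exp\Big(-\frac{c^2\xi^2}2\Big)G\,d\xi\Big)^{1/2}\le C\Theta c .
\end{equation}
Here the last integral is at most $Cc^{2-\beta}$, because $\beta>0$. Along the line $u=c-c_*$,
$$
\frac{d\eta_u}{dc}=\eta_{uu}-\frac{q_{uu}}\kappa\ge0,\qquad\frac{dq_u}{dc}=-\kappa\,\frac{d\eta_u}{dc},
$$
whereas $d\eta_u/dc=-\eta_{uu}-q_{uu}/\kappa\le0$ along $u=c_*-c$. Hence $\eta_u(v,\cdot)$ vanishes somewhere in $J_v$, and \eqref{section} gives $|\eta_u|\le C\Theta c$ on $J_v$. On the first line, integration by parts yields
$$
|q_u|=\kappa\eta_u+\int_{c_*}^c\eta_u\,|d\kappa|\le C\Theta\Big(\kappa(v_*)c_*+\int_{c_*}^c\kappa\,dc'\Big)\le C\Theta s .
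$$
Since $|q_{uu}|\le\kappa\eta_{uu}$ and $c\kappa\simeq s$, \eqref{section} extends this to $|q_u|=|\eta_v|\le C\Theta s$ on all of $J_v$. We integrate these bounds and $q_v=-s'\eta_u$, first along $u=0$ and then in $u$. This gives $|\eta|+|q|+|u\eta_u|\le C\Theta c^2$ on $J_v$.

\medskip\noindent\textit{Step 3. Conclusion.}
The set $\Sigma_n\cap\{v\le v_*\}$ lies in the triangle below the segment $\{v_*\}\times J_{v_*}$. On this triangle, Lemma~\ref{cones}(i) gives $|\eta|+|\eta_u|\le C\Theta$, and then $q_v=-s'\eta_u$ gives $|q|\le C\Theta(1+s^-)$. Altogether,
$$
|\eta|+|u\eta_u|\le C\Theta(1+e),\qquad|q|\le C\Theta(1+e+s^-)\qquad\text{on }\Sigma_n .
$$
The left-hand side of \eqref{mv} defines a nonnegative measure on $\R\times[0,T_*)$ that equals $\mathcal D[\eta,q]$ for $t>0$. We evaluate it on a fixed $\zeta\ge0$ equal to $1$ on $[-L,L]\times[0,T]$ and apply Proposition~\ref{energy}.
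\end{proof}

\section{Convergence of the approximate solutions}\label{convergence}

We now restore the index $n$, so that symbols without it refer to the original law. We pass to subsequences without relabeling. By Proposition~\ref{energy}, the measures $\nu^n_{y,t}\,dy\,dt$ converge weakly-$*$ to $\nu_{y,t}\,dy\,dt$, where the $\nu_{y,t}$ are probability measures. Since $v\ge-M/K_n$ on $\Sigma_n$, they are supported in
$$
\Sigma:=\{v\ge0,\ |u|\le M+c(v)\}.
$$
By lower semicontinuity, $\langle\nu,e\rangle$ satisfies the energy bound of Proposition~\ref{energy}.

We say that continuous functions $F_n$ on $\R^2$ \emph{converge regularly} to $F$ if the following conditions hold.
\begin{enumerate}[label=(R\arabic*)]
\item\label{R1} $F_n\to F$ locally uniformly on $[0,\infty)\times\R$.
\item\label{R2} $|F_n(v,u)-F_n(0,u)|\le C|c_n(v)|$ on $\Sigma_n\cap\{v<0\}$.
\item\label{R3} For every $\delta>0$ there is $C_\delta$ such that $|F_n|\le C_\delta+\delta e_n$ on $\Sigma_n$ for all $n$.
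\end{enumerate}
We call a sequence of $C^1$ pairs $(\eta_n,q_n)$ of the $n$-th laws \emph{tame} if, for every $L$, the quantity $[\eta_n,q_n]$, formed with $\kappa_n$, is bounded on $\{|u|+|c_n|\le L\}$ uniformly in $n$. By Lemma~\ref{families}, the sequences $E_n[\psi]$ and $W_n[\phi]$ are tame.

\begin{lemma}\label{regular}
\begin{enumerate}[label=(\roman*)]
\item If $F_n\to F$ regularly, then $\ov{F_n}\rightharpoonup\langle\nu,F\rangle$ weakly in $L^1_\loc(\R\times[0,T_*))$.
\item A tame sequence has a subsequence that converges locally uniformly on $[0,\infty)\times\R$ to a pair of the original law. Moreover, $\eta_n$ satisfies \ref{R2}, and
$$
|q_n|\le C(1+s_n^-),\qquad|vq_n|\le C|c_n|\qquad\text{on }\Sigma_n\cap\{v<0\}.
$$
\end{enumerate}
\end{lemma}

\begin{proof}
(i) By \eqref{negative} and Proposition~\ref{energy}, $\ov{c_n^-}=\ov{s_n^-}/K_n\to0$ in $L^1_\loc$. By \ref{R2} we may therefore replace $F_n(v,u)$ by $F_n(v^+,u)$. By \ref{R3} and the energy bound, the contribution of the states outside a large compact set is uniformly small in $L^1_\loc$. On a compact set we use \ref{R1}.

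(ii) Since $\partial_c\eta_n=-\partial_uq_n/\kappa_n$, the functions $\eta_n$ are locally Lipschitz in $(c_n,u)$, uniformly in $n$. Similarly, $|q_n(v,u)-q_n(v',u)|\le C|s_n(v)-s_n(v')|$ on bounded sets of $(c_n,u)$, and the functions $q_n(v,\cdot)$ are uniformly locally bounded and Lipschitz for each fixed $v>0$. By \eqref{laws}, the Arzel\`a--Ascoli theorem applies. The last two bounds follow by taking $v'=1$ and using \eqref{negative}, since $|u|+|c_n|\le M$ on $\Sigma_n\cap\{v<0\}$.
\end{proof}

\subsection{A div--curl lemma}

The fluxes of the west pairs contain the reaction force and are bounded only in $L^1$. We identify the limit of the determinant by a blow-up at almost every point, in the spirit of M\"uller \cite{Muller}.

\begin{lemma}\label{divcurl}
Let $a_n,b_n,f_n,g_n\in L^\infty(\Omega)$, where $\Omega$ is an open rectangle of the $(y,t)$-plane. Assume that $a_n$ and $f_n$ are bounded in $L^\infty_tL^2_y$, that $b_n$ is bounded in $L^\infty$ and $g_n$ in $L^1$, and that
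$$
\mu_n:=\partial_ta_n+\partial_yb_n\qquad\text{and}\qquad\mu_n':=\partial_tf_n+\partial_yg_n
$$
are bounded sequences of measures. Suppose that $a_n,b_n,f_n$ converge weakly to $a,b,f$, that $g_n$ converges weakly-$*$ to a measure whose absolutely continuous part has density $g$, and that $a_ng_n-f_nb_n\to D\in L^1(\Omega)$ in distributions. Then $D=ag-fb$ almost everywhere.
\end{lemma}

\begin{proof}
After mollifying at a sufficiently small scale depending on $n$, and shrinking $\Omega$, we may assume that the four functions are smooth. Let $\Lambda$ be a weak-$*$ limit of $a_n^2+|f_n|+|g_n|+|\mu_n|+|\mu_n'|$. Almost every point $P$ is a Lebesgue point of $a,b,f,g,D$ at which $\Lambda$ has finite density and the singular part of $\lim g_n$ has density zero. Fix such a point.

We rescale the square of side $2h$ centered at $P$ to $Q:=(-1,1)^2$, and we let $h\to0$ with $n=n(h)\to\infty$ sufficiently fast. The rescaled functions $a_h,b_h,f_h,g_h$ and $a_hg_h-f_hb_h$ then converge in distributions to the values of $a,b,f,g,D$ at $P$. With $\mu_h$ and $\mu_h'$ denoting the divergences of the rescaled fields, we have on $Q$
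$$
\|a_h\|_{L^2}+\|b_h\|_{L^\infty}+\|f_h\|_{L^1}+\|g_h\|_{L^1}\le C,
$$
$$
\|\mu_h\|_{L^1}+\|\mu'_h\|_{L^1}\le Ch,\qquad\|f_h\|_{L^\infty_tL^1_y}\le Ch^{-1/2}.
$$
We subtract the constants $a(P)$ and $b(P)$ from $a_h$ and $b_h$. It then suffices to prove that $a_hg_h-f_hb_h\to0$ in distributions. Put
$$
\Phi_h(y,t):=\frac12\int_{-1}^1\Big(\int_{y'}^ya_h(y'',t)\,dy''-\int_0^tb_h(y',t')\,dt'\Big)dy' .
$$
Then $\partial_y\Phi_h=a_h$ and $\partial_t\Phi_h=-b_h+R_h$, with $\|R_h\|_{L^1_tL^\infty_y}\le\|\mu_h\|_{L^1}\le Ch$. Hence $|\Phi_h(y,t)-\Phi_h(y,t')|\le C(|t-t'|+h)$. Averaging over a time interval of length $\theta\le1$, we also obtain
$$
|\Phi_h(y,t)-\Phi_h(y',t)|\le C(\theta+h)+C\big(|y-y'|/\theta\big)^{1/2}.
$$
Since $\Phi_h\to0$ in distributions, these estimates imply that $\Phi_h\to0$ uniformly. For $\zeta\in C_c^\infty(Q)$,
$$
\iint\zeta\,(a_hg_h-f_hb_h)=-\iint\Phi_h\big(\zeta\mu_h'+f_h\partial_t\zeta+g_h\partial_y\zeta\big)-\iint\zeta f_hR_h .
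$$
The first term tends to zero, and the second is $O(h^{1/2})$.
\end{proof}

\subsection{Reduction of the Young measure}

\begin{theorem}\label{dirac}
For almost every $(y,t)$, $\nu_{y,t}$ is a Dirac mass.
\end{theorem}

\begin{proof}
For each rational $k>-M$, choose a smooth nondecreasing $\psi_k$ that vanishes on $(-\infty,k]$, is positive on $(k,\infty)$, and is constant near $+\infty$. Choose also $\phi_k\in C_c^\infty(\R)$ that is positive on $(-M-1,k)$ and zero elsewhere. Along a diagonal subsequence, $E_n[\psi_k]$ and $W_n[\phi_k]$ converge to pairs $E_k$ and $W_k$. For two pairs we write $\det$ for the expression \eqref{det}.

\medskip\noindent\textit{Step 1. Signs.}
By Lemma~\ref{families}, $E_k$ is spacelike for $v>0$, vanishes for $w\le k$, and equals $(0,-\psi_k)$ on $v=0$. By \eqref{ab}, its component $\A$ is nondecreasing in $c$ along $w=\mathrm{const}$. It is also nondecreasing in $u$, because $\psi_k'\ge0$.

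Suppose that $\A$ vanishes at a point with $v>0$ and $w>k$. Then it vanishes on the segment of constant $w$ that joins this point to $v=0$. Since $r>0$, so does $\B$, and hence so does $q$. This contradicts $\psi_k(w)>0$. Thus $\A>0$ at such points, and the second equation in \eqref{ab} gives $\B<0$ there. In particular, the flux of $E_k$ is negative wherever $w>k$.

The pair $W_k$ is timelike for $v>0$ and vanishes for $w\ge k$. If $v>0$ and $-M-1<w<k$, then $\A\ge\phi_k(w)>0$, and the second equation in \eqref{ab} gives $\B>0$. Each point with $v=0$ and $-M\le u<k$ is the apex of a small triangle $J^-$ whose base $J$ lies in this region. For small $\delta>0$, the pair $W_k-(\delta,0)$ is timelike on $J$. By Lemma~\ref{cones}(i) and continuity, $\eta\ge\delta$ at the apex. Thus the entropy of $W_k$ is positive on $\Sigma\cap\{w<k\}$.

By \eqref{det} for $v>0$, and directly for $v=0$, we conclude that on $\Sigma$
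\begin{equation}\label{sign}
\det(E_j,W_k)>0\quad\text{if }j<w<k,\qquad\det(E_j,W_k)=0\quad\text{otherwise.}
\end{equation}

\medskip\noindent\textit{Step 2. The commutation relation.}
Let $(\eta^1_n,q^1_n)=E_n[\psi_j]$, and let $(\eta^2_n,q^2_n)$ be $E_n[\psi_k]$ or $W_n[\phi_k]$. By Lemmas~\ref{growth} and~\ref{families},
$$
|q^1_n|+\kappa_n|\eta^1_n|\le C,\qquad|\eta^1_n|\le C|v|,\qquad[\eta^i_n,q^i_n]\le C(1+|c_n|),
$$
and $q^1_n$ satisfies \ref{R2}. With Lemma~\ref{regular}(ii), this shows that $\eta^1_n$, $q^1_n$, $\eta^2_n$, and $\eta^1_nq^2_n-\eta^2_nq^1_n$ converge regularly. It also gives $|q^2_n|\le C(1+|c_n|+s_n^-)$ and $|u\,\partial_u\eta^i_n|\le C(1+e_n)$ on $\Sigma_n$. By Propositions~\ref{energy} and~\ref{production} and the norm bounds of Lemma~\ref{families}, the averages of the two pairs satisfy the hypotheses of Lemma~\ref{divcurl}. The limit of their determinant is given by \eqref{tartar} and Lemma~\ref{regular}(i).

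Put $\mathbf E_k:=\langle\nu,E_k\rangle$, and let $\mathbf W_k$ be the density of the absolutely continuous part of the weak-$*$ limit of $\ov{W_n[\phi_k]}$. The first component of $\mathbf W_k$ is the $\nu$-average of the entropy of $W_k$. For almost every $(y,t)$ and all $j,k$, we obtain
\begin{equation}\label{commutation}
\langle\nu,\det(E_j,W_k)\rangle=\det(\mathbf E_j,\mathbf W_k),\qquad\langle\nu,\det(E_j,E_k)\rangle=\det(\mathbf E_j,\mathbf E_k).
\end{equation}

\medskip\noindent\textit{Step 3. The support is finite.}
Fix such a point, and let $w_{\min}$ and $w_{\max}\le\infty$ be the infimum and the supremum of $w$ on the support of $\nu$. Let $w_{\min}<j<k<w_{\max}$. By Step~1, $\mathbf E_j$ and $\mathbf E_k$ have negative second components, and $\mathbf W_j$ and $\mathbf W_k$ have positive first components. By \eqref{sign} and \eqref{commutation},
$$
\det(\mathbf E_j,\mathbf W_j)=\det(\mathbf E_k,\mathbf W_j)=\det(\mathbf E_k,\mathbf W_k)=0 .
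$$
The four vectors are therefore parallel. Hence $\langle\nu,\det(E_j,W_k)\rangle=0$, and \eqref{sign} gives $\nu(\{j<w<k\})=0$. Thus $w$ takes at most two values on the support of $\nu$. The reflection $(y,u)\mapsto(-y,-u)$ preserves \eqref{L} and exchanges $w$ and $-z$, so the same holds for $z$. Consequently $\nu$ consists of at most four atoms.

\medskip\noindent\textit{Step 4. The support is a point.}
Suppose that $w_{\min}<j<k<w_{\max}$, and let $\A_k,\B_k$ be the components of $E_k$. Let $P$ be an atom with $v>0$ and $w=w_{\max}$, and let $k$ be close to $w_{\max}$. We integrate the second equation in \eqref{ab} along $z=\mathrm{const}$, from the line $w=k$ to $P$. On this segment $\A_k\le\A_k(P)$, by the monotonicity properties of Step~1. Hence
$$
|\B_k(P)|\le C_P\,(w_{\max}-k)\,\A_k(P).
$$
For fixed $j$ and $k$ sufficiently close to $w_{\max}$, it follows that
$$
\det(E_j,E_k)=\frac12\A_j\A_k\Big(\frac{|\B_j|}{\A_j}-\frac{|\B_k|}{\A_k}\Big)>0
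$$
at every such atom. At all other atoms both entropies vanish, and so does the determinant. Since $\mathbf E_j$ and $\mathbf E_k$ are parallel, \eqref{commutation} shows that there is no atom with $v>0$ and $w=w_{\max}$. The first component of $\mathbf E_j$ is then zero, so $\mathbf E_j$ is not parallel to $\mathbf W_j$. This contradiction gives $w_{\min}=w_{\max}$. By reflection, $z$ is also constant on the support.
\end{proof}

We write $\nu_{y,t}=\delta_{(V(y,t),U(y,t))}$.

\subsection{The momentum flux}

The function $u^2-vs_n$ does not satisfy \ref{R3}, so its limit requires a separate argument.

\begin{proposition}\label{flux}
The functions $\ov{u^2-vs_n}$ converge to $U^2-Vs(V)$ weakly-$*$ as measures on $\R\times[0,T_*)$.
\end{proposition}

\begin{proof}
The sequence is locally bounded in $L^\infty_tL^1_y$, so it suffices to prove convergence in distributions for $t>0$. Fix $\psi\in C_c^\infty(\R)$ with $\psi(u)=u$ on $[-1,1]$. For large integers $R$, put $(\eta^R_n,q^R_n):=E_n[R\psi(\cdot/R)]$. This pair equals $(v,-u)$ where $|u|+|c_n|\le R$. By Lemma~\ref{families}(i),
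\begin{equation}\label{uniformR}
|\eta^R_n|\le C|v|,\qquad|q^R_n|\le C(|u|+|c_n|),\qquad|\partial_u\eta^R_n|\le C/\kappa_n,
\end{equation}
with $C$ independent of $R$. On the rest of $\Sigma_n$ we have $c_n\ge R/3$, so Lemma~\ref{growth} gives
$$
|v-\eta^R_n|+|u+q^R_n|+|u\,\partial_u\eta^R_n|\le CR^{-\beta}e_n\qquad\text{on }\Sigma_n .
$$
Moreover, by \eqref{east-norm},
$$
\|\partial_u^2(\eta^R_n,q^R_n)\|_n^2\le C\int_\R|\widehat{\psi''}(R\xi)|^2\big(1+|\xi|^{-1}\big)^{1-\beta}d\xi\le CR^{-\beta}.
$$
Put $a:=\ov{v-\eta^R_n}$ and $b:=\ov{-u-q^R_n}$. By Propositions~\ref{energy} and~\ref{production}, the local $L^1$ norms of $a$ and $b$ and the local total variation of $\partial_ta+\partial_yb$ are at most $CR^{-\beta/2}$.

Let $m(t):=\exp\int_0^t\sigma$. By the momentum equation, there is a locally Lipschitz function $P_n$ with $\partial_yP_n=m\ov u$, $\partial_tP_n=m\ov{s_n}$, and $P_n(0,0)=0$. Proposition~\ref{energy} bounds both the oscillation and the mean of $P_n(\cdot,t)$ on $[-L,L]$, so $P_n$ is locally bounded, uniformly in $n$. By \eqref{tartar},
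$$
a\,\partial_tP_n+b\,\partial_yP_n=m\,\big(\ov{F^R_n}-\ov{u^2-vs_n}\big),\qquad F^R_n:=-uq^R_n-s_n\eta^R_n .
$$
We multiply by $\zeta/m$, where $\zeta$ is a test function, and integrate by parts. This gives
$$
\Big|\iint\zeta\,\big(\ov{F^R_n}-\ov{u^2-vs_n}\big)\,dy\,dt\Big|\le C_\zeta R^{-\beta/2}.
$$
For fixed $R$ we have $|F^R_n|\le C_R(|u|+|s_n|/\kappa_n)\le C_R(1+|c_n|)$ on $\Sigma_n$, and \ref{R2} follows from Lemma~\ref{families}(i) and \eqref{negative}. Thus $F^R_n$ converges regularly, along a subsequence, to a function $F^R$, and $\ov{F^R_n}\rightharpoonup F^R(V,U)$. Finally, $F^R=u^2-vs$ for $|u|+c<R$, and $|F^R|\le C(1+e)$ by \eqref{uniformR}. We let $R\to\infty$ and use dominated convergence.
\end{proof}

\section{Global existence}\label{existence}

We return to Eulerian variables. Theorem~\ref{main} follows from the three results of this section.

\begin{theorem}[Existence]
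Problem \eqref{NA} has an entropy solution with properties (i) and (ii) of Theorem~\ref{main}.
\end{theorem}

\begin{proof}
\textit{Step 1. The Eulerian fields.}
By Lemma~\ref{growth} and Proposition~\ref{energy}, $\partial_yX^n$ and $\partial_tX^n$ are locally bounded in $L^\infty_tL^{2/(2-\beta)}_y$. Hence the functions $X^n$ are locally equicontinuous, and a subsequence converges locally uniformly to a function $X$. By Lemma~\ref{regular}(i), $\partial_yX=V\ge0$ and $\partial_tX=U$. Moreover, $X(\cdot,0)=X_0$, and $X(\pm\infty,t)=\pm\infty$ by \eqref{position}. The measures $\rho_t:=X(\cdot,t)_\#\Leb$ are therefore locally finite and weak-$*$ continuous in $t$.

For almost every $t$, $X(\cdot,t)$ is locally absolutely continuous with derivative $V$, and $X(y,\cdot)$ has the derivative $U(y,t)$ at $t$ for almost every $y$. Fix such a $t$. On an interval where $X(\cdot,t)$ is constant, $V=0$ almost everywhere. The function $U$ is also constant almost everywhere there, by the argument of \cite[Section~6.1]{DMN}. Indeed, for two points $y<y'$ of the interval, the nonnegative function $X(y',\cdot)-X(y,\cdot)$ vanishes at $t$, so its derivative at $t$ is zero whenever it exists. Outside these countably many intervals, $X(\cdot,t)$ is injective. Hence $U(\cdot,t)$ and $V(\cdot,t)$ are functions of $X(\cdot,t)$.

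Let $u$ and $v$ be Borel densities, with respect to $\rho_t\,dt$, of the images of $U\,dy\,dt$ and $V\,dy\,dt$ under $(y,t)\mapsto(X,t)$. By the preceding paragraph, $U=u(X,t)$ and $V=v(X,t)$ almost everywhere. The change of variables $x=X(y,t)$ gives $v\rho_t=\Leb$ for almost every $t$. The energy bound and properties (i) and (ii) follow.

\medskip\noindent\textit{Step 2. The equations.}
We pass to the limit in \eqref{eulerian} for the pairs $(1,0)$ and $(u,-s_n)$. The test functions $\varphi(X^n,t)$, $\partial_t\varphi(X^n,t)$, and $\partial_x\varphi(X^n,t)$ converge uniformly. By Lemma~\ref{regular}(i) and Proposition~\ref{flux}, we obtain $\mathcal R[1,0;\varphi]=\mathcal R[u,-s;\varphi]=0$.

\medskip\noindent\textit{Step 3. The entropy inequalities.}
Let $(\eta,q)$ be a sublinear $C^2$ pair with $\eta$ convex. Let $(\eta_n,q_n)$ be the pair of the $n$-th law that coincides with it for $1/n\le v\le n$. Its second $u$-derivative is timelike on $v=n$, hence everywhere, so $\eta_n$ is convex. By Lemma~\ref{cones}(i), applied from the level $v=1$, both $(\eta_n,q_n)$ and $\partial_u(\eta_n,q_n)$ are tame.

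At a point of $\Sigma_n$ with $v>n$, the components $\A_n$ and $\B_n$ and their $u$-derivatives equal their values on the level $v=n$ at the velocities $w_n-c_n(n)$ and $z_n+c_n(n)$, respectively. By the definition of $\Sigma_n$, these velocities have modulus at most $M+c_n(n)$. By sublinearity and \eqref{laws}, for every $\delta>0$ we therefore have $[\eta_n,q_n]\le C_\delta+\delta|c_n|$ on $\Sigma_n$. Since $v\kappa_n\simeq c_n$ for $v\ge v_*$, Lemma~\ref{regular}(ii) shows that $\eta_n$, $u\eta_n+vq_n$, and $u\,\partial_u\eta_n$ converge regularly to $\eta$, $u\eta+vq$, and $u\eta_u$. The initial terms converge by dominated convergence. Thus \eqref{eulerian} gives $\mathcal R[\eta,q;\varphi]\ge0$.
\end{proof}

\begin{proposition}[Energy condition]
This solution has property (iii) of Theorem~\ref{main}.
\end{proposition}

\begin{proof}
Let $\varphi\in C_c^\infty(\R)$ satisfy $x\varphi'\le0$ and $\varphi=1$ on $X_0([-y_0,y_0])$, with $y_0$ as in the proof of Proposition~\ref{energy}. The weight $\omega=\varphi(X_0^n)$ is admissible in \eqref{weighted} for large $n$. Its derivative $\varphi'(X_0^n)V_0^n$ need not be bounded uniformly in $n$, so we modify the choice of $\varphi$ slightly. We take $\varphi$ Lipschitz, with the same properties, and with $\varphi'$ supported in a set on which $v_0$ is bounded. This is possible because $v_0$ is finite almost everywhere, and $\varphi$ can still be taken equal to $1$ on any given compact set. Then $|\partial_y\omega|\le C$, and the right-hand side of \eqref{weighted} is at most $Ct$.

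We integrate against nonnegative functions of $t$ and use lower semicontinuity as $n\to\infty$. For almost every small $t$, this gives
$$
\Big[\int\varphi(X_0)\big(e(V,U)+N\chi(X)U\big)\,dy\Big]_0^t\le Ct .
$$
All limits below are taken as $t\to0^+$ outside a null set. By the energy bound and the continuity of $X$, replacing $\varphi(X_0)$ by $\varphi(X(\cdot,t))$ changes the left-hand side by $o(1)$. By the momentum equation, $u\rho_t\stackrel*\rightharpoonup u_0\rho_0$, so the contribution of $N\chi U$ tends to zero. Since $V(\cdot,t)\rightharpoonup V_0$ weakly in $L^1_\loc$ and $I$ is convex, the contribution of $I(V)$ has a nonnegative lower limit. Hence
$$
\limsup\int\varphi\,u^2\,d\rho_t\le\int\varphi\,u_0^2\,d\rho_0 .
$$
For continuous $g$ with $0\le g\le\varphi$, we use $u^2\ge2\theta u-\theta^2$ with continuous functions $\theta$ that approximate $u_0$ in $L^2_\loc(d\rho_0)$. This gives $\liminf\int g\,u^2\,d\rho_t\ge\int g\,u_0^2\,d\rho_0$. Applying the last inequality to $g$ and to $\varphi-g$ proves the assertion.
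\end{proof}

\begin{proposition}[Energy inequality]\label{energy-inequality}
Every entropy solution with property (i) of Theorem~\ref{main} has property (iv).
\end{proposition}

\begin{proof}
We approximate the energy by sublinear convex entropies. Let $g\in C_c^\infty(\R)$ be nonnegative with $g=1$ on $[-1,1]$. Let $\phi_R$ vanish near $+\infty$ and satisfy $\phi_R''=g(\cdot/R)$. By Lemma~\ref{families}(ii) and \eqref{convex}, the entropy of $W_n[\phi_R]$ is convex. Along a subsequence, these pairs converge together with all their $u$-derivatives to a $C^2$ pair $(\eta^R,q^R)$. On each set $\{w\ge-L\}$ we may replace $\phi_R$ by a compactly supported function, so \eqref{west-bound} shows that this pair is sublinear. For $R>c(1)$, Lemma~\ref{families}(ii) also gives
$$
\eta^R_{uu}(1,0)\ge\frac1{2\sqrt{\kappa(1)}},\qquad\big(|\eta^R_{uuu}|+|q^R_{uuu}|\big)(1,u)\le C\int_\R|\widehat{g'}(R\xi)|\big(1+|\xi|^{-1}\big)^{1/2}d\xi\le\frac C{\sqrt R}.
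$$
We add the reflected pair $(\eta^R(v,-u),-q^R(v,-u))$ and divide by $2\eta^R_{uu}(1,0)$. The result is a sublinear pair with convex entropy whose second $u$-derivative on $v=1$ converges locally uniformly to $(1,0)$ as $R\to\infty$.

After the addition of affine pairs, on which $\mathcal R$ vanishes, its data on $v=1$ converge in $C^2_\loc$ to those of $(e,-us)$. By Lemma~\ref{cones} and the relation $q_v=-s'\eta_u$, the functions $\eta$, $\eta_u$, and $q$ then converge to $e$, $u$, and $-us$ locally uniformly on $[0,\infty)\times\R$. On a set where $\rho^a$ is bounded away from zero, $(v,u)$ takes values in a compact subset of this half-plane, by property (i). The entropy inequalities therefore pass to the limit for test functions supported there.
\end{proof}

\section{Examples}\label{examples}

\subsection{Pressure laws}

Besides \eqref{GC}, Assumption~\ref{pressure} holds for every finite sum $p=-\sum_iA_i\rho^{-\gamma_i}$ with $A_i>0$ and $0<\gamma_i\le1$, provided that some $\gamma_i$ is smaller than $1$. One may then take $\beta=\min_i\gamma_i$. It also holds for $s(v)=(1+v)^\gamma-1$, $0<\gamma<1$, whose Lagrangian wave speed stays finite at a concentration. In general, the pressure need not be asymptotic to a power at either end, and it may approach its supremum arbitrarily slowly.

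\subsection{Collision of two streams}

The following computation illustrates the role of the reaction force. Let $\alpha\equiv1$, $\sigma\equiv0$, $\rho_0=\Leb$, and $u_0=-M\sgn x$. Two shocks with the middle state $(v,0)$ satisfy the Rankine--Hugoniot conditions exactly when
$$
M^2=(1-v)\big(s(1)-s(v)\big).
$$
If $M^2>s(1)$, this equation has no root in $[0,1]$. For the $n$-th law and large $n$, it has a root $v_n<0$, with
$$
v_n\to0,\qquad s_n^-(v_n)\to M^2-s(1)>0,
$$
and the Lagrangian shock speeds tend to $\pm M$. In the limit, the whole interval $|y|<Mt$ is located at $x=0$, and
$$
\rho_t=\Leb+2Mt\,\delta_0,\qquad u=-M\sgn x .
$$
This is the delta shock of the Riemann theory \cite{Wang}. The reaction force does not tend to zero, so the second equation in \eqref{L} fails in the limit. Its product with $v$ does tend to zero, and for this reason it leaves no trace in \eqref{NA}.

\end{document}
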